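\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Definition}[theorem]{Definition}
\newenvironment{definition}{\begin{Definition}\rm}{\hfill$\square$\end{Definition}}
\newtheorem{Remark}[theorem]{Remark}
\newenvironment{remark}{\begin{Remark}\rm}{\hfill$\spadesuit$\end{Remark}}
\newtheorem{Example}[theorem]{Example}
\newenvironment{example}{\begin{Example}\rm}{\hfill$\spadesuit$\end{Example}}
\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\medbreak}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hom}{\operatorname{Hom}}
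\newcommand{\Sur}{\operatorname{Sur}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pchoose}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_p}

\begin{document}
\title{Twisted moments of random groups and the sandpile group of a random bipartite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine the asymptotic law of the Sylow $p$-subgroup of the sandpile group of a dense random bipartite graph, for every prime $p$ and every ratio $\alpha\in(0,1]$ of the sizes of the two sides. For $p=2$ and $\alpha>1/2$ this proves a conjecture of Fulman, Kaplan, Singhal and Warnaar. Below $\alpha=1/p$ we find a further phase transition at every power of $1/p$.\\
The conjectured law at $p=2$ is not determined by its moments, even if the law of the rank is given. We therefore twist the moments by roots of unity and use a $q$-exponential function as a cut-off. The resulting uniqueness theorem has a sharp growth condition and answers a question of Wood.
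\end{abstract}

\noindent{\sl 2020 Mathematics Subject Classification}: 05C80, 60B15 (primary); 15B52, 33D15, 44A60 (secondary).

\medbreak\noindent{\sl Key words and phrases}: sandpile group, random bipartite graph, moment problem, $q$-lattice, $q$-exponential function, Gauss sum.

\section{Introduction}

A random finite abelian group $X$ is usually studied through its {\em moments}
$$\mu_H(X):=\EE\,|\Sur(X,H)|,$$
the expected numbers of surjections onto finite abelian groups $H$. Wood \cite{W17} proved that moments of size $O(|\wedge^2H|)$ determine the law. She deduced that the Sylow $p$-subgroup of the sandpile group of an Erd\H os--R\'enyi graph has the limit law
\begin{equation}\label{sigma}
\sigma_p(G):=(q;q^2)_\infty\prod_{j\ge1}
\frac{q^{s_j(s_j+1)/2}}{(q^2;q^2)_{\lfloor (s_j-s_{j+1})/2\rfloor}}\,,
\end{equation}
where $q:=1/p$ and $s_j$ is the rank of $p^{j-1}G$. (This form of the formula is taken from \cite{FKSW}.) The moments of $\sigma_p$ are $|\wedge^2H|$, see \cite[Theorem 11]{CKLPW}.

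At the slightly larger size $|\Sym^2H|$ uniqueness fails. It was restored by a parity condition in several special situations: for vector spaces by Heath-Brown \cite{HB} and Wood \cite{W22}, for a law arising from regular graphs by M\'esz\'aros \cite{Me}, and for groups which are squares up to a cyclic factor by Nguyen and Wood \cite{NW}. All these statements concern moments which grow at most like $p^{l^2/2+O(l)}$ on $H=(\ZZ/p)^l$. In her ICM address \cite[Section 2.2]{W22} Wood asked for further natural moments which give uniqueness under faster growth.

The same obstacle occurs for bipartite graphs. We fix $0<u<1$ and $0<\alpha\le1$, and we put $n':=\lceil\alpha n\rceil$. Let $V$ be the disjoint union of sets $V_1$ and $V_2$ of sizes $n$ and $n'$. Join $i\in V_1$ to $j\in V_2$ if $A_{ij}=1$, where the $A_{ij}\in\{0,1\}$ are independent with mean $u$. If $L$ is the Laplacian of this graph and $\ZZ^V_0$ is the group of integer vectors with sum zero, then the {\em sandpile group} is $S:=\ZZ_0^V/L\ZZ^V$. It is finite with probability tending to $1$, and we write $S_p$ for its $p$-part. Fulman, Kaplan, Singhal and Warnaar \cite[Conjecture 1.3]{FKSW} conjectured that, for $\alpha>1/p$,
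\begin{equation}\label{conj}
\lim_{n\to\infty}\PP(S_p\cong G)=
\begin{cases}\sigma_p(G)&\text{if $p$ is odd,}\\
\sigma_2^*(G):=\frac12\,|G/2G|\,\sigma_2(G)&\text{if $p=2$.}\end{cases}
\end{equation}
For odd $p$ the prediction goes back to Bhargava, DePascale and Koenig \cite{BDK}, and it was proved by Singhal \cite{Si}. For $p=2$ Singhal obtained the law of the rank, and also the moments after removal of a rare event, but he left (\ref{conj}) open. For $\alpha\le1/p$ Koplewitz \cite{Ko} showed that the expected rank of $S_p$ is unbounded, and he computed it up to $O(1)$.

In this paper we prove (\ref{conj}) for $p=2$, and we describe $S_p$ for all remaining $\alpha$ as well (Theorem \ref{main}). Let $N_{p,j}$ be the number of vertices in $V_1$ with degree divisible by $p^j$. If $p^{-k-1}<\alpha<p^{-k}$ with $k\ge1$, then with probability tending to $1$ the group $p^{j-1}S_p$ has rank exactly
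$$N_{p,j}-n'+1\qquad(1\le j\le k).$$
The remaining group $p^kS_p$ has limit law $\sigma_p$, even for $p=2$. At $\alpha=p^{-k}$ the two adjacent regimes each have limiting probability $1/2$. Different primes are asymptotically independent.

The proof uses the following additional moments. Write $r_p(G):=\dim_{\FF_p}G/pG$ and $C_p:=\ZZ/p$.

\begin{definition}\label{twisted}
Let $\cP$ be a finite set of primes and let $\mathbf m=(m_p)_{p\in\cP}$ consist of positive integers.

\smallbreak\noindent{\bf (a)} The {\em twisted moments of order $\mathbf m$} of a random group $X$ are the numbers
$$\EE\Bigl(|\Sur(X,H)|\prod_{p\in\cP}\omega_p^{\,r_p(X)}\Bigr),$$
where $H$ is a $\cP$-group and $\omega_p^{m_p}=1$.

\smallbreak\noindent{\bf (b)} A random $\cP$-group $Y$ is {\em of type $\mathbf m$} if its moments are finite and if, for each $p\in\cP$ and each $\cP$-group $H$ without direct factor $C_p$,
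\begin{equation}\label{type}
\mu_{H\times C_p^l}(Y)=o\bigl(p^{\,l\,r_p(H)+m_p\,l(l+1)/2}\bigr)\qquad\text{as }l\to\infty.
\end{equation}
\end{definition}

We show in Theorem \ref{unique} that a law of type $\mathbf m$ is determined by its twisted moments of order $\mathbf m$, also in the limit. Since $|\Sym^2(H\times C_p^l)|=|\Sym^2H|\,p^{\,l\,r_p(H)+l(l+1)/2}$, this covers moments of size $O(|\Sym^2H|^c)$ for any $c$, by taking all $m_p>c$. Thus Wood's question has a positive answer. The $o$ in (\ref{type}) cannot be replaced by $O$.

The cut-off argument behind Theorem \ref{unique} is modelled on the one by which Carnovale and Koornwinder \cite[Lemma 6.1]{CK} recover a function from its $q$-moments. Related arguments for random groups occur in \cite{HB} and \cite{W17}. The reduction to the groups $H\times C_p^l$ follows Sawin \cite{Sa} and Sawin and Wood \cite{SW}, and the untwisted case of the theorem is close to their results. The role of $N_{p,1}$ was recognized in \cite{Ko} and \cite{Si}. Our computation of the moments of $S$ does not use these two papers.

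\medbreak\noindent{\bf Further notations}\qquad
Groups are finitely generated and abelian, and a $\cP$-group is a finite group whose order has all its prime factors in $\cP$. We put $G_p:=G\otimes\ZZ_p$, $G[d]:=\{g\in G\mid dg=0\}$, $\widehat H:=\Hom(H,\QQ/\ZZ)$ and $e(t):=\exp(2\pi it)$. When a prime $p$ is fixed, $q$ means $1/p$. We use
$$(x;q)_j:=\prod_{i=0}^{j-1}(1-xq^i),\qquad
\pchoose jl:=p^{\,l(j-l)}\frac{(q;q)_j}{(q;q)_l(q;q)_{j-l}}\le\frac{p^{\,l(j-l)}}{(q;q)_\infty}\,,$$
and Euler's formula
\begin{equation}\label{Euler}
E_q(x):=\sum_{l=0}^\infty\frac{q^{l(l-1)/2}x^l}{(q;q)_l}=(-x;q)_\infty .
\end{equation}
Since $|\Hom(G,H)|=\sum_{H'\le H}|\Sur(G,H')|$, the moments and the numbers $\EE|\Hom(X,H)|$ are finite linear combinations of each other.

\section{Motivation of the definition of twisted moments}

Definition \ref{twisted} has an analytic and a combinatorial reason.

\begin{remark}
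In \cite[Lemma 6.1]{CK} a function on the lattice $\{\pm\gamma q^k\}$ with vanishing moments is multiplied by $E_{q^2}(-q^2\gamma^{-2}x^2)$. This entire function is zero at all lattice points outside $[-\gamma,\gamma]$. If the moments of the absolute value, called strict moments in \cite{CK}, grow slowly enough, then its power series can be integrated termwise. The problem is thereby confined to a bounded part of the lattice.

For a random group $X$ the variable $p^{r_p(X)}$ also lives on a $q$-lattice. Twisting by the $m$-th roots of unity splits this lattice into $m$ lattices with ratio $q^m$. On each of these $E_{q^m}$ serves as a cut-off. Its coefficients decay like $q^{ml^2/2}$, which explains the exponent in (\ref{type}).
\end{remark}

The combinatorial reason is that the twist by $-1$ can be read off from a bipartite graph. The next lemma belongs to the classical theory of bicycles (compare \cite{Be} and \cite{Ep}). We include a proof.

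\begin{lemma}\label{parity}
The sandpile group of a bipartite graph with vertex set $V$ and edge set $\mathcal E$ satisfies $r_2(S)\equiv|\mathcal E|-|V|+1\pmod 2$.
\end{lemma}
\Proof Work over $\FF_2$. We have $L=D^{\rm T}D$, where $D\colon\FF_2^V\to\FF_2^{\mathcal E}$ is the incidence matrix. Put $c:=\dim\ker D$ and $Z:=\ker D^{\rm T}$. Then $\dim Z=|\mathcal E|-|V|+c$, and $D$ maps $\ker L$ onto $Z\cap Z^\perp$. Hence
$$r_2(S)=\dim\ker L-1=\dim(Z\cap Z^\perp)+c-1.$$
An element of $Z$ is a subgraph with even degrees. By summing the degrees over one side we see that it has an even number of edges. So the standard bilinear form is alternating on $Z$, and its radical $Z\cap Z^\perp$ has even codimension in $Z$.\qed

\section{Determination of a law by its twisted moments}

We start with the cut-off argument.

\begin{lemma}\label{cutoff}
Let $m\ge1$ and let $h\colon\ZZ_{\ge0}\to\mathbb C$. Suppose that the strict moments $\nu_j(h):=\sum_r|h(r)|\,p^{jr}$ are finite and that
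$$\liminf_{j\to\infty}q^{mj(j+1)/2}\,\nu_j(h)=0.$$
If $\sum_rh(r)\,\omega^rp^{jr}=0$ for all $j\ge0$ and all $\omega$ with $\omega^m=1$, then $h=0$.
\end{lemma}
\Proof Suppose that $r_0$ is minimal with $h(r_0)\ne0$. Averaging over $\omega$ with weights $\omega^{-r_0}$ gives
$$\sum_{i\ge0}h(r_0+mi)\,f(p^{mi})=0$$
for every polynomial $f$. Take $f(x):=(q^mx;q^m)_j$, a partial product of $E_{q^m}(-q^mx)$. Then $f(1)\ge(q^m;q^m)_\infty$, and $f(p^{mi})=0$ for $1\le i\le j$. For $i>j$ we have $|f(p^{mi})|\le q^{mj(j+1)/2}p^{mij}$. Therefore
$$(q^m;q^m)_\infty\,|h(r_0)|\le q^{mj(j+1)/2}\,\nu_j(h)$$
for every $j$, which contradicts the hypothesis.\qed

\begin{lemma}\label{extend}
Let $H$ be finite. Put $\rho:=r_p(H)$ and $x:=p^{\,r_p(G)-\rho}$. Then
\begin{align}
|\Sur(G,H\times C_p^l)|&=|\Sur(G,H)|\;p^{\rho l}\prod_{i=0}^{l-1}(x-p^i),\label{ext1}\\
x^j\,|\Sur(G,H)|&=\sum_{l=0}^j\pchoose jl q^{\rho l}\,|\Sur(G,H\times C_p^l)|.\label{ext2}
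\end{align}
\end{lemma}
\Proof A surjection $G\to H$ embeds the $\rho$-dimensional space $\Hom(H,C_p)$ in $\Hom(G,C_p)$. Together with $l$ homomorphisms $G\to C_p$ it gives a surjection onto $H\times C_p^l$ iff these are linearly independent modulo that subspace. This proves (\ref{ext1}). Counting the linear maps from $\FF_p^{\,r_p(G)-\rho}$ to $\FF_p^j$ according to their image gives $x^j=\sum_l\pchoose jl\prod_{i<l}(x-p^i)$, and (\ref{ext2}) follows.\qed

\begin{theorem}\label{unique}
Let $Y$ be a random $\cP$-group of type $\mathbf m$. Let $X_n$ be random groups whose twisted moments of order $\mathbf m$ converge to those of $Y$. Then, for every $\cP$-group $G$,
$$\lim_{n\to\infty}\PP\bigl((X_n)_p\cong G_p\text{ for all }p\in\cP\bigr)=\PP(Y\cong G).$$
\end{theorem}
\Proof Fix $t\ge1$, put $M:=\prod_{p\in\cP}p^t$, and let $\mathcal G$ be the set of isomorphism classes of groups killed by $M$. Passing from $X$ to $X/MX$ changes neither the ranks $r_p$ with $p\in\cP$ nor the twisted moments with $H\in\mathcal G$.

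Only finitely many groups in $\mathcal G$ have given ranks, and $\EE\,p^{r_p(X_n)}$ converges. Hence the laws of $X_n/MX_n$ form a tight sequence. The inequality $|\Sur(G,H)|^2\le|\Hom(G,H\times H)|$ gives uniform integrability. So every subsequential limit $\pi$ has, for $H\in\mathcal G$, the same twisted moments as the law $\pi'$ of $Y/MY$. We will show that $\delta:=\pi-\pi'$ vanishes.

We claim that, for every subset $\mathcal Q$ of $\cP$,
\begin{equation}\label{claim}
\sum_{G\in\mathcal G}\delta(G)\,|\Sur(G,H)|\prod_{\ell\in\cP}\varphi_\ell(r_\ell(G))=0\qquad(H\in\mathcal G).
\end{equation}
Here $\varphi_\ell$ is the indicator function of any single integer if $\ell\in\mathcal Q$, and $\varphi_\ell(r)=\omega_\ell^r$ with $\omega_\ell^{m_\ell}=1$ otherwise. The case $\mathcal Q=\emptyset$ has just been proved. Assume the claim for $\mathcal Q$ and take $p\in\cP\setminus\mathcal Q$. Let $H\in\mathcal G$ have no direct factor $C_p$, put $\rho:=r_p(H)$, and define
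$$h(r):=\sum_{r_p(G)=\rho+r}\delta(G)\,|\Sur(G,H)|\prod_{\ell\ne p}\varphi_\ell(r_\ell(G)).$$
By (\ref{ext2}) and (\ref{claim}) we have $\sum_rh(r)\omega^rp^{jr}=0$ whenever $\omega^{m_p}=1$. Write $\mu_{H\times C_p^l}(Y)=\epsilon_l\,p^{\rho l+m_pl(l+1)/2}$, so that $\epsilon_l\to0$. Since $|\delta|\le\pi+\pi'$, formula (\ref{ext2}) also gives
$$\nu_j(h)\le\frac2{(q;q)_\infty}\sum_{l=0}^j\epsilon_l\,p^{\,l(j-l)+m_pl(l+1)/2}.$$
For $i=j-l$ we have $j(j+1)/2-l(l+1)/2=li+i(i+1)/2$. Hence
$$q^{m_pj(j+1)/2}\,\nu_j(h)\le\frac2{(q;q)_\infty}\sum_{i=0}^j\epsilon_{j-i}\,q^{i(i+1)/2}\longrightarrow0 .$$
Lemma \ref{cutoff} yields $h=0$. This is (\ref{claim}) for $\mathcal Q\cup\{p\}$ and the group $H$. By (\ref{ext1}) it extends to the groups $H\times C_p^l$, hence to all of $\mathcal G$. The claim follows by induction.

Now take $\mathcal Q=\cP$. The sum (\ref{claim}) then runs over the finitely many groups with prescribed ranks. If $\delta$ were nonzero on one of them, we could take for $H$ such a group of maximal order, and we would get $\delta(H)\,|{\rm Aut}\,H|=0$. So $\delta=0$, and $X_n/MX_n$ converges in law to $Y/MY$.

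Finally, given $G$, choose $t$ such that $p^{t-1}G_p=0$ for all $p\in\cP$. Then $X/MX\cong G$ iff $X_p\cong G_p$ for all $p\in\cP$.\qed

\begin{example}
Condition (\ref{type}) is sharp for every $m=m_p$. Give the group $C_p^{ml}$ the weight $(-1)^lq^{ml(l-1)/2}/(q^m;q^m)_l$. By (\ref{Euler}) the weighted sum of $z^{r_p}$ equals $(z^m;q^m)_\infty$, which vanishes at $z=\omega p^j$ for $j\ge0$ and $\omega^m=1$. Thus the positive and the negative part, after normalization, are two laws with disjoint supports and equal twisted moments of order $m$. Their moment at $C_p^j$ is at most a constant times
$$(-p^{mj};q^m)_\infty=O(p^{mj(j+1)/2}),$$
and all their other moments are zero.
\end{example}

Next we identify the laws to which Theorem \ref{unique} will be applied. The following fact is known (see \cite[Theorem 1.10]{FKSW}, and \cite{Me} for odd rank). Lemma \ref{cutoff} gives a short proof.

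\begin{proposition}\label{laws}
For $\varepsilon\in\{0,1\}$ put $\sigma_2^\varepsilon(G):=2^{r_2(G)}\sigma_2(G)$ if $r_2(G)\equiv\varepsilon\pmod2$, and $\sigma_2^\varepsilon(G):=0$ otherwise. Then $\sigma_2^\varepsilon$ is a probability law with moments $2^{r_2(H)}|\wedge^2H|$, and $\sigma_2^*=\frac12(\sigma_2^0+\sigma_2^1)$.
\end{proposition}
\Proof Let $Y$ have law $\sigma_p$, let $H$ be a $p$-group and put $\rho:=r_p(H)$. We show that
\begin{equation}\label{gen}
\EE\bigl(z^{\,r_p(Y)-\rho}\,|\Sur(Y,H)|\bigr)=|\wedge^2H|\,\frac{E_q(qz)}{E_q(q)}\,.
\end{equation}
Both sides are power series with nonnegative coefficients. We have
\begin{equation}\label{wedge}
|\wedge^2(H\times C_p^l)|=|\wedge^2H|\,p^{\,\rho l+l(l-1)/2}.
\end{equation}
By (\ref{ext2}), the finite $q$-binomial theorem and (\ref{Euler}), both sides of (\ref{gen}) therefore take the value $|\wedge^2H|\prod_{i=0}^{j-1}(1+p^i)=O(p^{j(j-1)/2})$ at $z=p^j$. Now apply Lemma \ref{cutoff} with $m=1$ to the difference of the coefficients.

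The right-hand side of (\ref{gen}) equals $2|\wedge^2H|$ at $z=p$ and $0$ at $z=-p$. For $p=2$ this gives the stated moments, and $H=0$ gives total mass $1$.\qed

\begin{example}
It was suggested in \cite[Section 2]{Si} that $\sigma_2^*$ might be determined by its moments together with the probability of odd rank. In fact even the whole law of the rank does not suffice. Let $q=1/2$ and $G_{t,l}:=\ZZ/2^t\times C_2^l$, and write $[G]$ for the unit mass at $G$. For $t\ge2$ put
$$\delta_t:=\sum_{l\ge0}\frac{(-1)^lq^{l(l+1)/2}}{(q;q)_l}\,\bigl([G_{t,l}]-[G_{1,l}]\bigr).$$
This signed measure gives mass zero to each value of the rank. For every $2$-group $H$, formula (\ref{Euler}) yields
$$\sum_G\delta_t(G)\,|\Hom(G,H)|=\bigl(|H[2^t]|-|H[2]|\bigr)\,(q^{1-r_2(H)};q)_\infty=0.$$
By (\ref{sigma}) we have $\sigma_2^*(G_{t,l})\ge(q;q^2)_\infty\,q^{t+l(l+1)/2}$. Hence, for small $\epsilon\ne0$, the measure $\sigma_2^*+\epsilon\delta_t$ is a different probability law with the same moments and the same law of the rank as $\sigma_2^*$.
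\end{example}

\section{Averages of Gauss sums}

For a finite group $H$ put $W:=H\times\widehat H$ and $Q(x,\xi):=\xi(x)$. The symmetric bilinear form $B(w,w'):=Q(w+w')-Q(w)-Q(w')$ is nondegenerate, and $B(w,w)=2Q(w)$.

\begin{lemma}\label{gauss}
For an integer $d\ge1$ and $s\in W$ put
$$\gamma_d(s):=\sum_{w\in W}e\bigl(dQ(w)-B(w,s)\bigr).$$
Then $\gamma_d(s)=0$ if $s\notin dW$. The formula $Q_d(dw):=dQ(w)$ defines a function on $dW$, and $\gamma_d(s)=|H|\,|H[d]|\,e(-Q_d(s))$ for $s\in dW$.
\end{lemma}
\Proof Let $s=(y,\eta)$. Summation over $\widehat H$ gives $\gamma_d(s)=|H|\sum_{dx=y}e(-\eta(x))$. This is zero unless $y\in dH$ and $\eta$ vanishes on $H[d]$, that is, unless $s\in dW$. If $s=dw$ then every term equals $e(-dQ(w))$. In particular, $dQ(w)$ only depends on $dw$.\qed

In the rest of this section $H$ is a $p$-group and $k\ge0$ is fixed. Put $K:=p^kH$, $W':=p^kW$ and $Q':=Q_{p^k}$, and let $B'$ be the bilinear form associated with $Q'$. The map $p^k\xi\mapsto\xi|_K$ is an isomorphism from $p^k\widehat H$ onto $\widehat K$. It identifies $(W',Q')$ with $K\times\widehat K$ and its standard form. In particular $B'$ is nondegenerate. Note that $Q=p^kQ'$ on $W'$.

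\begin{definition}\label{admissible}
A subgroup $T$ of $W'$ is {\em admissible} if $|T|=|K|$, if $B'$ vanishes on $T\times T$, and if, in case $k\ge1$, also $Q'$ vanishes on $T$.
\end{definition}

On an admissible subgroup $Q'$ and $Q$ are additive and $2Q'=0$. Thus $Q'$ vanishes there, except possibly when $p=2$ and $k=0$.

Now let $T$ be any subgroup of $W$, let $\chi\in\widehat T$, and let $d\ge1$ have $p$-adic valuation $v$. Put $g:=p^{\min(v,k)}$ and, for $s_0\in W$,
\begin{align}
\psi_d(s_0)&:=\frac1{|H|\,|H[g]|\,|T|}\sum_{s\in T}e(\chi(s))\,\gamma_d(s_0+s)\label{psi1}\\
&\phantom{:}=\frac1{|H|\,|H[g]|}\sum_{w\in U}e\bigl(dQ(w)-B(w,s_0)\bigr).\label{psi2}
\end{align}
Here $U:=\{w\in W\mid B(w,\cdot)=\chi\text{ on }T\}$ has $|W|/|T|$ elements, and (\ref{psi2}) follows by summing over $s$ first.

\begin{lemma}\label{local}\quad\\
{\rm (a)} If $v\le k$ then $|\psi_d|\le1$. If $v\ge k$ then $|\psi_d|\le|K|/|T|$.\\
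{\rm (b)} Suppose that $|T|=|K|$, $\chi=Q|_T$ and $v=k$. Then the set of all $s_0$ with $|\psi_d(s_0)|=1$ lies in a single coset of $T$. It meets $T$ only if $T$ is admissible.\\
{\rm (c)} If $T$ is admissible and $\chi=Q|_T$, then $e(\chi(s_0))\,\psi_d(s_0)=1$ for all $s_0\in T$ and all $d$.
\end{lemma}
\Proof The first bound in (a) follows from (\ref{psi1}) and Lemma \ref{gauss}. The second follows from (\ref{psi2}), since $|K|=|H|/|H[p^k]|$.

Let $v=k$ and let $c$ be an inverse of $d/p^k$ modulo $p|H|$. Then $dW=W'$ and $Q_d=cQ'$, so that
\begin{equation}\label{psi3}
\psi_d(s_0)=\frac1{|T|}\sum_{s\in T,\ s_0+s\in W'}e\bigl(\chi(s)-cQ'(s_0+s)\bigr).
\end{equation}
If this has modulus $1$ then all $|T|$ terms are present and equal. Hence $s_0\in W'$, $T\subset W'$ and
\begin{equation}\label{rigid}
\chi(s)-cQ'(s)=cB'(s_0,s)\qquad(s\in T).
\end{equation}
It follows that $Q'$ is additive on $T$, so $B'$ vanishes on $T\times T$. Under the hypotheses of (b) we have $|T|^2=|W'|$, so $T$ is its own orthogonal complement with respect to $B'$. Therefore (\ref{rigid}) determines $s_0$ modulo $T$. If $s_0\in T$ then (\ref{rigid}) says that $(p^k-c)Q'=0$ on $T$. For $k\ge1$ this forces $Q'|_T=0$, which proves (b).

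For (c), a shift of the summation variable in (\ref{psi1}) reduces the statement to $s_0=0$. If $v=k$ then we use (\ref{psi3}) and the fact that $(p^k-c)Q'=0$ on $T$. This also holds for $p=2$, $k=0$, because $1-c$ is then even. If $v<k$ then $Q$ and $Q_d$ are integer multiples of $Q'$ on $W'$. So both vanish on $T$, and (\ref{psi1}) gives $\psi_d(0)=1$. Finally, for $v\ge k$ formula (\ref{psi2}) expresses $\psi_d(0)$ as the mean of $e(dQ)$ over $U$. Since $\psi_{p^k}(0)=1$, we have $p^kQ=0$ on $U$. Hence $\psi_d(0)=1$ for $v>k$ as well.\qed

\section{Moments of the sandpile group}

The moments of $S$ can diverge as $n\to\infty$, see \cite{Si}. We will condition on the residues of all degrees in $V_1$. This removes the divergence, and it also fixes the parity in Lemma \ref{parity}.

Fix a finite set of primes $\cP$ and nonnegative integers $\mathbf k=(k_p)_{p\in\cP}$. Put $a:=\prod_pp^{k_p}$ and $a':=\prod_pp^{k_p+1}$. The vector $\mathbf d=(d_i)_{i\in V_1}$ of degrees modulo $a'$ determines the numbers $N_{p,j}$ for $j\le k_p+1$, as well as $g_i:=\gcd(d_i,a)$.

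\begin{definition}
The vector $\mathbf d$ is {\em $\mathbf k$-regular} if, for all $p\in\cP$,
$$N_{p,k_p+1}\le n'-n^{1/3},\qquad\text{and}\qquad N_{p,k_p}\ge n'+n^{1/3}\ \text{ in case }k_p\ge1 .$$
By $\PP_{\mathbf d}$ and $\EE_{\mathbf d}$ we denote probability and expectation given $\mathbf d$.
\end{definition}

Note that $N_{p,0}=n\ge n'$. So, for a regular vector and for each $p\in\cP$, at least $n^{1/3}$ degrees have $p$-adic valuation exactly $k_p$. For a $\cP$-group $H$ put
$$R_H:=|\Hom(S,H)|\;\frac{|H[a]|^{\,n'-1}}{\prod_{i\in V_1}|H[g_i]|}\,,\qquad
\lambda(H):=\begin{cases}2^{r_2(H)}\,|\wedge^2H|&\text{if $a$ is odd,}\\ |\wedge^2H|&\text{if $a$ is even.}\end{cases}$$
All limits in this section are for $n\to\infty$, uniformly in the $\mathbf k$-regular vector $\mathbf d$.

\begin{proposition}\label{moments}
For every $\cP$-group $H$ we have $\EE_{\mathbf d}R_H\to\sum_{K'\le aH}\lambda(K')$.
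\end{proposition}
\Proof Put $K:=aH$ and $M:=a'|H|$. By averaging, it suffices to prove the statement when the degrees in $V_1$ are prescribed modulo $M$. We do so, and we take representatives $d_i\in\{1,\ldots,M\}$. The rows of the matrix $(A_{ij})$ remain independent.

\smallbreak\noindent{\em Step 1: Fourier expansion.}
The cokernel of the symmetric matrix $L$ is $\ZZ\oplus S$, so $|H|\,|\Hom(S,H)|$ is the number of $x\in H^V$ with $Lx=0$. For $w_v=(x_v,\xi_v)\in W$ we have $\sum_v\xi_v((Lx)_v)=\sum_{i,j}A_{ij}Q(w_i-w_j)$. We detect the condition $Lx=0$ by averaging over $\xi\in\widehat H^V$, and we write $b=(w_j)_{j\in V_2}$. This gives
\begin{equation}\label{fourier}
\EE_{\mathbf d}R_H=\frac{|K|}{|W|}\;|K|^{-n'}\sum_{b\in W^{V_2}}\ \prod_{i\in V_1}\zeta_i(b),
\end{equation}
where
$$\zeta_i(b):=\frac1{|H|\,|H[g_i]|}\sum_{w\in W}\EE_{\mathbf d}\,e\Bigl(\sum_jA_{ij}Q(w-b_j)\Bigr).$$
Call a set of vectors $b$ {\em negligible} if the sum of $|K|^{-n'}\prod_i|\zeta_i(b)|$ over it tends to zero.

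\smallbreak\noindent{\em Step 2: a single row.}
Call $y\in W$ {\em frequent} if $b_j=y$ for at least $\log^2n$ indices $j$. For large $n$ the set $F$ of frequent values is not empty. The $\zeta_i$ are invariant under a common translation of the $b_j$, so we assume for the moment that $0\in F$. Let $T$ be the subgroup generated by $F$. We have
$$\sum_jA_{ij}Q(w-b_j)=d_iQ(w)-B(w,s)+t,\qquad(s,t):=\sum_jA_{ij}\,(b_j,Q(b_j)).$$
For $y\in F$ let $D_y$ be the residue modulo $M$ of $\sum_{b_j=y}A_{ij}$. Before conditioning, the nontrivial Fourier coefficients of its law are at most $\eta:=\exp(-c_0\log^2n)$ in modulus, where $c_0>0$ only depends on $u$ and $M$. Up to an error $O(\eta)$ in total variation we may therefore take the $D_y$ exactly uniform. Since $D_0$ is then uniform, the condition on the degree has probability $1/M$. It is also independent of the family formed by the other $D_y$ and the $A_{ij}$ with $b_j\notin F$, and this family determines $(s,t)$.

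Thus, up to an error $O(\eta)$, the conditional law of $(s,t)$ is that of a sum of two independent terms. One is uniform on the subgroup $\widetilde T$ of $W\times\QQ/\ZZ$ generated by the $(y,Q(y))$ with $y\in F$. The other is
$$(s_0,t_0):=\sum_{b_j\notin F}A_{ij}\,(b_j,Q(b_j)),$$
with unconditioned $A_{ij}$.

If $\widetilde T$ contains an element $(0,t)$ with $t\ne0$, then $\zeta_i(b)=O(\eta)$ for all $i$. These $b$ are negligible. Otherwise $\widetilde T$ is the graph of some $\chi\in\widehat T$ which agrees with $Q$ on $F$. After splitting $W$ and $T$ into their $p$-parts we get
\begin{equation}\label{row}
\zeta_i(b)=\EE\Bigl(e(t_0)\prod_{p\in\cP}\psi^{(p)}_{d_i}\bigl((s_0)_p\bigr)\Bigr)+O(\eta).
\end{equation}
Here $\psi^{(p)}$ is the function (\ref{psi1}) for $H_p$, $k_p$, $T_p$ and $\chi|_{T_p}$. Since $n\eta\to0$, the error terms only contribute a factor $1+o(1)$ to the estimates below.

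\smallbreak\noindent{\em Step 3: the size of $T$.}
At most $|W|\log^2n$ entries of $b$ lie outside $F$. So there are at most $|F|^{n'}\exp(O(\log^3n))$ vectors $b$ with given $F$. Put $\tau_p:=|T_p|/|K_p|$. By (\ref{row}) and Lemma \ref{local}(a) these vectors contribute at most
$$\exp\bigl(O(\log^3n)\bigr)\,\Bigl(\frac{|F|}{|T|}\Bigr)^{n'}
\prod_{\tau_p\le1}\tau_p^{\,n'-N_{p,k_p+1}}\prod_{\tau_p>1}\tau_p^{\,n'-N_{p,k_p}}$$
to the sum of $|K|^{-n'}\prod_i|\zeta_i(b)|$. By regularity all factors after the first are at most $1$. Hence the case $F\ne T$ is negligible.

If $F=T$ then $\chi=Q|_T$, so $B$ vanishes on $T\times T$. This gives $|T_p|\le|H_p|$, and therefore $\tau_p\le1$ whenever $k_p=0$. Consequently every $p$ with $\tau_p\ne1$ yields a factor at most $2^{-n^{1/3}}$. We are left with the case that $F=T$, $\chi=Q|_T$ and $|T_p|=|K_p|$ for all $p$. It comprises at most $|K|^{n'}\exp(O(\log^3n))$ vectors, and all $|\psi^{(p)}_{d_i}|$ are at most $1$.

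\smallbreak\noindent{\em Step 4: the position of $T$.}
Only finitely many functions $\psi_d^{(p)}$ occur. So there is a constant $\theta\in(0,1)$ such that each of their values of modulus less than $1$ has modulus at most $\theta$.

Suppose that some $b_j$ lies outside $T$, and choose $p$ with $(b_j)_p\notin T_p$. Given the other entries of row $i$, at most one of the two values of $A_{ij}$ puts $(s_0)_p$ in a prescribed coset of $T_p$. By Lemma \ref{local}(b),
$$|\zeta_i(b)|\le1-(1-\theta)\min(u,1-u)+O(\eta)$$
whenever $d_i$ has $p$-adic valuation $k_p$. There are at least $n^{1/3}$ such $i$, so these $b$ are negligible.

Suppose next that all $b_j$ lie in $T$ but that some $T_p$ is not admissible. Then $s_0\in T$, and Lemma \ref{local}(b) gives $|\zeta_i(b)|\le\theta+O(\eta)$ whenever $d_i$ has $p$-adic valuation $k_p$. These $b$ are negligible too.

In the remaining case all $b_j$ lie in $T$ and all $T_p$ are admissible. Then $s_0\in T$ and $t_0=\chi(s_0)$, so Lemma \ref{local}(c) gives $\prod_i\zeta_i(b)=1+o(1)$.

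\smallbreak\noindent{\em Step 5: conclusion.}
The translates of a negligible set form a negligible set. It therefore suffices to sum in (\ref{fourier}) over those $b$ whose values are all frequent and fill a coset of a subgroup $T$ with admissible $p$-parts. Each such $T$ has $|W|/|K|$ cosets, and each coset accounts for $(1-o(1))|K|^{n'}$ vectors. Thus $\EE_{\mathbf d}R_H$ tends to the number of these subgroups. By Lemma \ref{count} in the Appendix this number is $\sum_{K'\le K}\lambda(K')$.\qed

\begin{corollary}\label{ranks}
With $\PP_{\mathbf d}$-probability tending to $1$ we have
\begin{equation}\label{rankeq}
r_p(p^{j-1}S)=N_{p,j}-n'+1\qquad(p\in\cP,\ 1\le j\le k_p).
\end{equation}
Moreover, $\EE_{\mathbf d}\,|\Sur(aS,K)|\to\lambda(K)$ for every $\cP$-group $K$.
\end{corollary}
\Proof First let $aH=0$. A vector $x\in H^V$ which vanishes on $V_2$ satisfies $Lx=0$ iff $x_i\in H[g_i]$ for all $i\in V_1$ and $\sum_iA_{ij}x_i=0$ for all $j\in V_2$. The sum of the last $n'$ equations holds automatically. So there are at least $|H|^{1-n'}\prod_i|H[g_i]|$ such vectors, and they are distinct modulo constant vectors. This shows that $R_H\ge1$.

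For $H=\ZZ/p^j$ with $j\le k_p$ we have
$$\log_pR_H=\sum_{l=1}^j\bigl(r_p(p^{l-1}S)-(N_{p,l}-n'+1)\bigr).$$
This is a nonnegative integer, while $\EE_{\mathbf d}R_H\to1$. Hence it is zero with probability tending to $1$, which proves (\ref{rankeq}). Since $R_{H\times H'}=R_HR_{H'}$, it also follows that $\PP_{\mathbf d}(R_H=1)\to1$ whenever $aH=0$.

Now let $K$ be given and choose $H$ with $aH\cong K$. We have
$$|\Hom(S,H)|=|\Hom(S,H[a])|\cdot|\Hom(aS,aH)|,$$
as one checks on cyclic factors. Hence $R_H=R_{H[a]}\,|\Hom(aS,K)|$. By the Cauchy--Schwarz inequality and Proposition \ref{moments},
$$0\le\EE_{\mathbf d}\bigl(R_H-|\Hom(aS,K)|\bigr)\le\bigl(\EE_{\mathbf d}R_{H\times H}\cdot\PP_{\mathbf d}(R_{H[a]}\ne1)\bigr)^{1/2}\to0.$$
So $\EE_{\mathbf d}|\Hom(aS,K)|\to\sum_{K'\le K}\lambda(K')$, and the last statement follows by induction on $|K|$.\qed

\section{Limit laws for the sandpile group}

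We keep the notation of Section 5. If $2\in\cP$ then the number of edges is congruent to $n-N_{2,1}$ modulo $2$. By Lemma \ref{parity}, the parity $\varepsilon$ of $r_2(S)$ is therefore a function of $\mathbf d$:
\begin{equation}\label{eps}
\varepsilon\equiv N_{2,1}-n'+1\pmod2 .
\end{equation}

\begin{proposition}\label{conditional}
Put $\pi_p:=\sigma_2^\varepsilon$ if $p=2$ and $k_2=0$, and $\pi_p:=\sigma_p$ in all other cases. Then, for every $\cP$-group $G$,
$$\PP_{\mathbf d}\bigl(p^{k_p}S_p\cong G_p\text{ for all }p\in\cP\bigr)-\prod_{p\in\cP}\pi_p(G_p)\longrightarrow0,$$
uniformly in the $\mathbf k$-regular vector $\mathbf d$.
\end{proposition}
\Proof It suffices to consider a sequence of regular vectors along which the laws $\pi_p$ are constant. Let $Y$ have law $\prod_p\pi_p$. By Proposition \ref{laws} and the known moments of $\sigma_p$, it has moments $\lambda(K)$. By Corollary \ref{ranks} these are the limits of the moments of $aS$.

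Take $m_p:=2$ if $p=2$ and $k_2=0$, and $m_p:=1$ otherwise. By (\ref{wedge}), the quotient $\lambda(H\times C_p^l)/\lambda(H)$ equals $p^{\,l\,r_p(H)+l(l+1)/2}$ in the first case and $p^{\,l\,r_p(H)+l(l-1)/2}$ in the second. So $Y$ is of type $\mathbf m$.

A nontrivial twist only occurs in the first case. Then $a$ is odd, and both $(-1)^{r_2(aS)}$ and $(-1)^{r_2(Y)}$ equal the constant $(-1)^\varepsilon$. Hence the twisted moments converge as well. Now apply Theorem \ref{unique}, and note that $(aS)_p=p^{k_p}S_p$.\qed

It remains to remove the conditioning. Let $\kappa_p$ be the number of $j\ge1$ for which $N_{p,j}>n'$.

\begin{theorem}\label{main}
Let $0<u<1$, $0<\alpha\le1$, let $p$ be a prime, and let $n\to\infty$.

\smallbreak\noindent{\rm (a)} With probability tending to $1$, $\kappa_p$ is finite and
$$r_p(p^{j-1}S)=N_{p,j}-n'+1\qquad(1\le j\le\kappa_p).$$
{\rm (b)} The pair $(\kappa_p,\,p^{\kappa_p}S_p)$ converges in law to a pair $(k,Y)$. If $\alpha=p^{-l}$ with an integer $l\ge1$, then $k$ equals $l-1$ or $l$, each with probability $1/2$. Otherwise $k$ is the integer with $p^{-k-1}<\alpha\le p^{-k}$. Given $k$, the group $Y$ has law $\sigma_2^*$ if $p=2$ and $k=0$, and law $\sigma_p$ in all other cases.

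\smallbreak\noindent{\rm (c)} For finitely many distinct primes the pairs in {\rm (b)} converge jointly, and their limits are independent.
\end{theorem}
\Proof Let $\cP$ be the set of primes under consideration and choose $J$ with $2^{-J}<\alpha$. The degrees in $V_1$ are independent, and modulo $\prod_{p\in\cP}p^J$ each of them is uniform up to an exponentially small error. Up to $o(1)$ in total variation we may thus treat the families $(N_{p,j})_{1\le j\le J}$ for different $p$ as independent, with $N_{p,j}$ binomial with parameters $n$ and $p^{-j}$.

Each value of $N_{p,j}$ then has probability $O(n^{-1/2})$. So, with probability tending to $1$, we have $|N_{p,j}-n'|\ge n^{1/3}$ for all $p\in\cP$ and $1\le j\le J$, and also $N_{p,J}<n'$. On this event all $\kappa_p$ are less than $J$, and the degree vector is $\mathbf k$-regular for $\mathbf k=(\kappa_p)_{p\in\cP}$ and for no other $\mathbf k$. Part (a) now follows from Corollary \ref{ranks}.

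The law of large numbers and the central limit theorem give the limit law of $\kappa_p$. Furthermore, $\kappa_2=0$ means that $N_{2,1}\le n'$, and
$$2^{-n}\sum_{j=0}^{n'}(-1)^j\binom nj=(-1)^{n'}\,2^{-n}\binom{n-1}{n'}\longrightarrow0 .$$
By (\ref{eps}), the two values of $\varepsilon$ therefore occur on the event $\kappa_2=0$ with asymptotically equal probabilities. We average Proposition \ref{conditional} over $\mathbf d$ and use $\frac12(\sigma_2^0+\sigma_2^1)=\sigma_2^*$ to obtain (b). Since $\kappa_p$ and $\pi_p$ only depend on the family $(N_{p,j})_j$, the same average gives (c).\qed

\begin{corollary}
Formula {\rm(\ref{conj})} holds for every prime $p$ and every $\alpha\in(1/p,1]$. For $\alpha=1/p$ it holds with the right-hand side multiplied by $1/2$.
\end{corollary}
\Proof For $\alpha>1/p$ we have $k=0$ in Theorem \ref{main}(b). For $\alpha=1/p$ the event $\kappa_p=0$ has limiting probability $1/2$. On its complement the rank of $S_p$ exceeds $n^{1/3}$, apart from an event of probability $o(1)$.\qed

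\begin{remark}
The ranks in Theorem \ref{main}(a) and the group $p^{\kappa_p}S_p$ together determine $S_p$ up to isomorphism. If $p^{-k-1}<\alpha<p^{-k}$, then the central limit theorem for the $N_{p,j}$ shows that the variables
$$n^{-1/2}\bigl(r_p(p^{j-1}S)-(p^{-j}-\alpha)n\bigr)\qquad(1\le j\le k)$$
converge jointly to a centered Gaussian vector with covariances $p^{-\max(i,j)}-p^{-i-j}$.
\end{remark}

\section{Appendix}

Here we count the subgroups of Definition \ref{admissible}. The count shows why the prime $2$ is exceptional for $k=0$ only.

\begin{lemma}\label{count}
Let $H$ be a $p$-group and $K=p^kH$. The number of admissible subgroups is $\sum_{K'\le K}2^{r_2(K')}|\wedge^2K'|$ if $p=2$ and $k=0$. In all other cases it is $\sum_{K'\le K}|\wedge^2K'|$.
\end{lemma}
\Proof Identify $W'$ with $K\times\widehat K$. The first two conditions of Definition \ref{admissible} say that $T$ is its own orthogonal complement. Let $K'$ be the projection of such a $T$ to $K$. Then $(0,\xi)\in T$ iff $\xi$ vanishes on $K'$. Hence
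$$T=\{(x,\xi)\mid x\in K',\ \xi|_{K'}=\beta(x,\cdot)\}$$
for a unique bilinear form $\beta\colon K'\times K'\to\QQ/\ZZ$. Conversely, every pair $(K',\beta)$ defines in this way a subgroup of order $|K|$. On this subgroup $B'$ vanishes iff $\beta(x,y)=-\beta(y,x)$ for all $x,y$, and $Q'$ vanishes iff $\beta$ is alternating.

There are $|\wedge^2K'|$ alternating forms. With respect to a decomposition of $K'$ into cyclic groups, a skew-symmetric form is given by an alternating form together with diagonal entries that are killed by $2$. So there are $2^{r_2(K')}|\wedge^2K'|$ skew-symmetric forms.\qed

\end{document}
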